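\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}

\title{A short proof of the large deviation principle for once-reinforced random walks on finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The once-reinforced random walk gives weight $\delta$ to the edges it has already crossed and weight $1$ to the others. On a finite connected graph, Huang, Liu and Xiang proved a large deviation principle for its empirical measures, with a variational rate function that has a phase transition at $\delta=1$. We give a short, self-contained proof of their theorem. Once the steps of the walk are counted according to the set of edges crossed before them, each large deviation bound follows from one change of measure. The only limit theorem used is the ergodic theorem for finite irreducible Markov chains.
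\end{abstract}

\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be a finite connected simple graph with $b:=|E|\ge2$ edges, or equivalently with at least three vertices. We write $x\sim y$ if $xy\in E$, and $d(x)$ for the degree of $x$. For $F\subseteq E$, let $d_F(x)$ be the number of edges of $F$ at $x$, and let $\vec F:=\{(x,y):xy\in F\}$.

Fix $\delta>0$. Giving weight $\delta$ to the edges of $F$ and weight $1$ to the others defines the nearest-neighbour transition probability
\[
p_F(x,y):=\frac{\delta\,\1_{\{xy\in F\}}+\1_{\{xy\notin F\}}}{\delta\,d_F(x)+d(x)-d_F(x)},\qquad x\sim y.
\]
The once-reinforced random walk ($\delta$-ORRW) of Davis \cite{Dav} starts at a fixed vertex $X_0=x_0$ and moves according to
\[
\P(X_{n+1}=y\mid X_0,\dots,X_n)=p_{F_n}(X_n,y),\qquad F_n:=\{X_jX_{j+1}:0\le j<n\}.
\]
It is attracted to its past when $\delta>1$ and repelled by it when $\delta<1$.

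\subsection{Overview of results}

Let $\mathscr P(V)$ be the simplex of probability measures on $V$. The empirical measure of the walk is
\[
L^n(x):=\frac1n\,\big|\{0\le j<n:X_j=x\}\big|,\qquad x\in V.
\]
A function $I:\mathscr P(V)\to[0,\infty]$ is a good rate function if it is finite somewhere and has compact level sets. The sequence $(L^n)$ satisfies the large deviation principle (LDP) with rate function $I$ if, for all closed $C$ and open $O$,
\[
\limsup_{n\to\infty}\frac1n\log\P(L^n\in C)\le-\inf_C I,\qquad
\liminf_{n\to\infty}\frac1n\log\P(L^n\in O)\ge-\inf_O I.
\]
Our purpose is to give a simple proof of the following result.

\begin{theorem}[Huang, Liu and Xiang \cite{HLX}]\label{thm:main}
For every $\delta>0$, the sequence $(L^n)$ satisfies the LDP with a good rate function $I_\delta$. For each $\nu$, the map $\delta\mapsto I_\delta(\nu)$ is continuous, constant on $(0,1]$ and non-increasing on $[1,\infty)$. For some $\nu$ it has no derivative at $\delta=1$. The functions $I_\delta$, $\delta\ge1$, are pairwise distinct.
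\end{theorem}

We prove the full form of this theorem, including the formula for $I_\delta$; see Theorems \ref{thm:ldp} and \ref{thm:analytic}. The argument has two ingredients.

First, we label each step by the set of edges crossed before it, and count the steps with each label along each directed edge. The probability of a path is an explicit function of these counts, and the counts take only polynomially many values. This gives the upper bound.

Second, we compare the walk with a Markov chain that runs, in successive time blocks, on a growing sequence of subgraphs. The cost is continuous in the counts, so the chain may be taken irreducible on each subgraph. The subgraphs are nested, so each block starts wherever the previous one ended and finds its new edge by itself. This gives the lower bound.

\subsection{Literature review}

\subsubsection{Background on ORRWs}

Durrett, Kesten and Limic \cite{DKL} proved that the walk with $\delta>1$ is transient on regular trees of degree at least three. Kious and Sidoravicius \cite{KS} found a transition between recurrence and transience on certain trees of polynomial growth. For weak reinforcement, transience was proved on non-amenable graphs by Collevecchio and Tarr\`es \cite{CT}, through a change of measure to simple random walk, and on $\mathbb Z^d$, $d\ge6$, by Elboim and Kozma \cite{EK}. Huang, Liu and Xiang applied their large deviation results to cover times in \cite{HLX2}.

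\subsubsection{Related works on the LDP}

To our knowledge, the proof in \cite{HLX} is the only one written for this model. It follows the weak convergence approach of Dupuis and Ellis \cite{DE}. The walk is lifted to the line digraph, a restricted Laplace functional is represented by dynamic programming, and weak limits of controlled processes are analysed. For the lower bound, each control is split into recurrent classes, and the walk is steered between classes and onto new edges at prescribed times. This requires a construction of paths of prescribed parity. None of these steps is needed below.

There is also an indirect route. The pair $(X_n,F_n)$ is a finite reducible Markov chain, so Theorem \ref{thm:ldp} can be obtained by contraction from the general theory of such chains. Dinwoodie \cite{Din} observed that their rate functions need not be convex. The general LDP was proved by Jiang and Wu \cite{JW} with functional analysis, and a proof is outlined by Rassoul-Agha and Sepp\"al\"ainen \cite{RS}. Daures \cite{Dau} gave a proof by subadditivity, which slices and stitches trajectories and then identifies the rate function separately. Our Proposition \ref{prop:profile} is essentially an instance of that theory, but we prove it directly and use none of these results.

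Our tools are classical. The upper bound is the method of types for Markov chains; see Csisz\'ar, Cover and Choi \cite{CCC} and Vidyasagar \cite{Vid}. The lower bound is the usual combination of tilting and the ergodic theorem, preceded by a standard perturbation to an irreducible kernel (compare \cite[Section 8.6]{DE}). From \cite{HLX} we take the formula for $I_\delta$, the decomposition of a path at its new edges, and the use of deterministic time blocks. Section \ref{sec:analytic} also follows the ideas of \cite{HLX}, including the choice of test measure. Our contribution is the arrangement of these ideas into a short proof.

\subsection{Outline of the paper}

Section \ref{sec:prelim} states the results in full and introduces the step counts. Section \ref{sec:proofs} completes the proof of Theorem \ref{thm:main}. The last two sections are not needed for that proof: Section \ref{sec:example} treats an example, and Section \ref{sec:supp} recovers the generalized Laplace principle of \cite{HLX}.

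\section{Main results and preliminaries}\label{sec:prelim}

\subsection{Main results}

\begin{definition}
An \emph{exploration} is a sequence $\sigma=(E_1,\dots,E_\ell)$, $1\le\ell\le b$, such that $E_1\subset\dots\subset E_\ell\subseteq E$, $|E_k|=k$, and each $E_k$ is the edge set of a connected subgraph $(V_k,E_k)$ containing $x_0$. It is \emph{complete} if $\ell=b$.
\end{definition}

Since $G$ is connected, every exploration extends to a complete one. The distinct sets among $F_1,\dots,F_n$ form an exploration, which we denote by $\sigma_n$.

\begin{definition}
For $\nu\in\mathscr P(V)$, let $\mathscr A(\nu)$ be the set of families $(\nu_k,r_k,E_k,q_k)_{1\le k\le b}$ such that:
\begin{itemize}
\item[(1)] $(E_1,\dots,E_b)$ is a complete exploration;
\item[(2)] $q_k$ is a transition probability on $V_k$ that moves only along edges of $E_k$, and $\nu_k\in\mathscr P(V_k)$ satisfies $\nu_kq_k=\nu_k$;
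\item[(3)] $r_k\ge0$, $\sum_kr_k=1$ and $\sum_kr_k\nu_k=\nu$.
\end{itemize}
\end{definition}

Write $R(\alpha\|\beta):=\sum_y\alpha(y)\log(\alpha(y)/\beta(y))$ for relative entropy. In all such sums, terms with zero coefficient are omitted. As usual, $\inf\emptyset=\infty$.

\begin{theorem}[LDP]\label{thm:ldp}
The sequence $(L^n)$ satisfies the LDP with the good rate function
\begin{equation}\label{eq:rate}
I_\delta(\nu):=\inf_{\mathscr A(\nu)}\ \sum_{k=1}^b r_k\sum_{x\in V_k}\nu_k(x)\,R\big(q_k(x,\cdot)\,\|\,p_{E_k}(x,\cdot)\big).
\end{equation}
The value $I_\delta(\nu)$ is finite exactly when $\nu$ is invariant for some nearest-neighbour transition probability on $G$.
\end{theorem}

\begin{theorem}[Dependence on $\delta$]\label{thm:analytic}
Let $x_1\sim x_0$, and let $\nu_0$ be the uniform measure on $\{x_0,x_1\}$.
\begin{itemize}
\item[(a)] $I_\delta=I_1$ for $0<\delta\le1$.
\item[(b)] If $1\le\delta_1<\delta_2$, then $I_{\delta_1}\ge I_{\delta_2}$ and $I_{\delta_1}(\nu_0)>I_{\delta_2}(\nu_0)$.
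\item[(c)] $|I_{\delta_1}(\nu)-I_{\delta_2}(\nu)|\le|\delta_1-\delta_2|$ for all $\delta_1,\delta_2>0$ and all $\nu$ with $I_1(\nu)<\infty$.
\item[(d)] The map $\delta\mapsto I_\delta(\nu_0)$ is not differentiable at $\delta=1$.
\end{itemize}
\end{theorem}

Together these two theorems contain Theorem \ref{thm:main}.

\subsection{Profiles of paths}

A \emph{profile} is a probability vector $m=(m_F(x,y))$ indexed by $F\subseteq E$ and $(x,y)\in\vec E$. Let $\Delta$ be the simplex of profiles, and set
\[
m_F(x):=\sum_{y\sim x}m_F(x,y),\qquad Tm(x):=\sum_Fm_F(x).
\]
The profile of the first $n$ steps of the walk is
\[
M^n_F(x,y):=\frac1n\,\big|\{0\le j<n:F_j=F,\ X_j=x,\ X_{j+1}=y\}\big|,
\]
so that $L^n=TM^n$. We call $F_j$ the \emph{label} of step $j$.

For any family $q=(q_F)_{F\subseteq E}$ of nearest-neighbour transition probabilities, let $\P^q$ be the law of the walk from $x_0$ that takes step $j$ according to $q_{F_j}$. Thus $\P=\P^p$. If $\gamma$ is an $n$-step path from $x_0$ with profile $m$, then
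\begin{equation}\label{eq:path}
\P^q(\gamma)=e^{n\langle m,\log q\rangle},\qquad
\langle m,\log q\rangle:=\sum_{F,x,y}m_F(x,y)\log q_F(x,y).
\end{equation}
Each profile $m$ determines such a family, namely $q^m_F(x,y):=m_F(x,y)/m_F(x)$, with the value $1/d(x)$ when $m_F(x)=0$. The \emph{cost} of $m$ is
\begin{equation}\label{eq:cost}
H_\delta(m):=\langle m,\log q^m\rangle-\langle m,\log p\rangle
=\sum_{F,x,y}m_F(x,y)\log\frac{m_F(x,y)}{m_F(x)\,p_F(x,y)}.
\end{equation}
It is finite and continuous on all of $\Delta$, because $t\log t$ is continuous on $[0,1]$ and $p_F>0$ on $\vec E$.

A \emph{circulation on $F$} is a function $f:\vec E\to[0,\infty)$ that vanishes outside $\vec F$ and satisfies $\sum_yf(x,y)=\sum_yf(y,x)$ for every $x$. For an exploration $\sigma$, let
\[
K_\sigma:=\{m\in\Delta:\ m_F\text{ is a circulation on $F$ for }F\in\sigma,\ \ m_F=0\text{ for }F\notin\sigma\}.
\]
This set is compact and convex. Let $K:=\bigcup_\sigma K_\sigma$. In these terms \eqref{eq:rate} takes a simpler form.

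\begin{lemma}\label{lem:rate}
$I_\delta(\nu)=\inf\{H_\delta(m):m\in K,\ Tm=\nu\}$.
\end{lemma}

\begin{proof}
Extending $\sigma$ only enlarges $K_\sigma$, so it suffices to consider complete explorations. Given an element of $\mathscr A(\nu)$ with exploration $\sigma$, put
\[
m_{E_k}(x,y):=r_k\nu_k(x)q_k(x,y),\qquad m_F:=0\ \text{ for }F\notin\sigma.
\]
Invariance of $\nu_k$ gives the circulation condition. So $m\in K_\sigma$ and $Tm=\nu$, and the sums in \eqref{eq:rate} and \eqref{eq:cost} agree.

Every $m\in K_\sigma$ with $Tm=\nu$ arises in this way. Let $r_k$ be the total mass of $m_{E_k}$. If $r_k>0$, take $\nu_k(x)=m_{E_k}(x)/r_k$, and take $q_k(x,\cdot)=q^m_{E_k}(x,\cdot)$ wherever $\nu_k(x)>0$. The other rows of $q_k$, and the pair $(\nu_k,q_k)$ when $r_k=0$, can be taken from simple random walk on $(V_k,E_k)$.
\end{proof}

All the probabilistic work is contained in the next statement.

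\begin{proposition}\label{prop:profile}
For every exploration $\sigma$, every closed $C\subseteq\Delta$ and every relatively open $O\subseteq\Delta$,
\begin{align}
\limsup_{n\to\infty}\frac1n\log\P(\sigma_n=\sigma,\ M^n\in C)&\le-\inf_{C\cap K_\sigma}H_\delta,\label{eq:upper}\\
\liminf_{n\to\infty}\frac1n\log\P(\sigma_n=\sigma,\ M^n\in O)&\ge-\inf_{O\cap K_\sigma}H_\delta.\label{eq:lower}
\end{align}
\end{proposition}

We use two textbook facts. The first is the \emph{log-sum inequality}: for nonnegative numbers $a_i,a_i'$,
\[
\sum_ia_i\log\frac{a_i}{a_i'}\ \ge\ \Big(\sum_ia_i\Big)\log\frac{\sum_ia_i}{\sum_ia_i'}.
\]
The second is the \emph{ergodic theorem}: if $q$ is an irreducible transition probability on a finite set with invariant law $\pi$, then from any starting point the frequency of steps from $x$ to $y$ converges almost surely to $\pi(x)q(x,y)$. This is \cite[Theorem 1.10.2]{Nor} applied to the chain of consecutive pairs. It does not require aperiodicity.

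\section{LDP and properties of the rate function}\label{sec:proofs}

\subsection{The upper bound}

\begin{proof}[Proof of \eqref{eq:upper}]
By \eqref{eq:path} and \eqref{eq:cost}, every $n$-step path $\gamma$ with profile $m$ satisfies $\P(\gamma)=e^{-nH_\delta(m)}\,\P^{q^m}(\gamma)$. Summing over these paths gives
\[
\P(M^n=m)\le e^{-nH_\delta(m)}.
\]
Now $M^n$ takes at most $(n+1)^D$ values, where $D=2^b\cdot2b$. So whenever the event $\{\sigma_n=\sigma,\ M^n\in C\}$ is nonempty, $M^n$ takes on it a value $m^n$ with
\[
\P(\sigma_n=\sigma,\ M^n\in C)\le(n+1)^De^{-nH_\delta(m^n)}.
\]
We may assume that the limit superior in \eqref{eq:upper} is not $-\infty$. Pass to a subsequence that realizes it and along which $m^n\to m\in C$. Since $H_\delta$ is continuous, it remains to check that $m\in K_\sigma$.

The times $j<n$ with a given label $F$ form an interval, so $nm^n_F$ counts the steps of a single path. At each vertex, the numbers of arrivals and departures of this path differ by at most one. All of its steps, except possibly the last, use edges of $F$. If $F\notin\sigma$, it has at most one step, since only step $0$ has a label outside $\sigma$. Dividing by $n$ and passing to the limit gives $m\in K_\sigma$.
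\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of \eqref{eq:lower}]
Let $\sigma=(E_1,\dots,E_\ell)$ and $m\in O\cap K_\sigma$. We show that the limit inferior is at least $-H_\delta(m)$.

\medskip\noindent\emph{Step 1: the comparison chain.}
The profile $u$ given by $u_{E_k}=\1_{\vec E_k}/(\ell(\ell+1))$, $1\le k\le \ell$, lies in $K_\sigma$. For small $\eta>0$, the profile $(1-\eta)m+\eta u$ lies in $O\cap K_\sigma$, and its cost tends to $H_\delta(m)$ as $\eta\to0$. We may therefore assume that $m_{E_k}>0$ on $\vec E_k$ for every $k$.

Let $r_k>0$ be the total mass of $m_{E_k}$. On $V_k$, the transition probability $q_k:=q^m_{E_k}$ allows exactly the steps in $\vec E_k$, so it is irreducible. Since $m_{E_k}$ is a circulation, the invariant law of $q_k$ is $x\mapsto m_{E_k}(x)/r_k$.

Put $t_0:=0$ and $t_k:=\lfloor n(r_1+\dots+r_k)\rfloor$, and call the steps $t_{k-1}\le j<t_k$ \emph{block $k$}. Let $\Q_n$ be the law of the $n$-step chain from $x_0$ that uses $q_k$ throughout block $k$. As $x_0\in V_1\subseteq V_2\subseteq\cdots$, block $k$ starts in $V_k$ and crosses only edges of $E_k$.

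\medskip\noindent\emph{Step 2: its typical profile.}
Define $N^n$ in the same way as $M^n$, but give every step of block $k$ the label $E_k$. Block $k$ has $nr_k+O(1)$ steps and finitely many possible starting points. Hence the ergodic theorem gives $N^n\to m$ in $\Q_n$-probability.

The ergodic theorem also shows that, with $\Q_n$-probability tending to one, each block $k$ crosses all edges of $E_k$ within its first $\sqrt n$ steps. No edge outside $E_k$ has been crossed by time $t_k$. So on this event, for large $n$,
\[
F_j=E_k\qquad\text{for } t_{k-1}+\sqrt n\le j\le t_k,\quad 1\le k\le\ell.
\]
Then $\sigma_n=\sigma$, and $M^n$ and $N^n$ give the same label to all but $O(\sqrt n)$ steps. Thus $\Q_n(\sigma_n=\sigma)\to1$, and $M^n\to m$ in $\Q_n$-probability.

\medskip\noindent\emph{Step 3: change of measure.}
For the path $\gamma=(X_0,\dots,X_n)$, formula \eqref{eq:path} and the definition of $\Q_n$ give
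\[
\frac1n\log\frac{\Q_n(\gamma)}{\P(\gamma)}=\langle N^n,\log q^m\rangle-\langle M^n,\log p\rangle.
\]
Under $\Q_n$, the profile $N^n$ charges only coordinates where $q^m>0$. By Step 2, the right-hand side therefore tends to $H_\delta(m)$ in $\Q_n$-probability. So for each $\varepsilon>0$ the event
\[
A_n:=\big\{\sigma_n=\sigma,\ \ M^n\in O,\ \ \P(\gamma)\ge e^{-n(H_\delta(m)+\varepsilon)}\,\Q_n(\gamma)\big\}
\]
satisfies $\Q_n(A_n)\to1$. Summing over its paths gives $\P(A_n)\ge e^{-n(H_\delta(m)+\varepsilon)}\,\Q_n(A_n)$. Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{Large deviation principle for empirical measures}

For $m\in K$, define the \emph{merged profile} $m^*$ by $m^*_E:=\sum_Fm_F$ and $m^*_F:=0$ for $F\ne E$. A sum of circulations is a circulation, so $m^*\in K$. Also $Tm^*=Tm$.

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
Apply Proposition \ref{prop:profile} to the preimages under $T$ of closed and open subsets of $\mathscr P(V)$, and sum over the finitely many explorations. Since $L^n=TM^n$, Lemma \ref{lem:rate} turns the result into the two bounds of the LDP. As $K$ is compact and $H_\delta$ is continuous, the level set $\{I_\delta\le a\}$ equals $T(K\cap\{H_\delta\le a\})$, which is compact.

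Finally, $I_\delta$ is finite exactly on the nonempty set $T(K)$. If $\nu=Tm$ with $m\in K$, then $\nu$ is invariant for $q^{m^*}_E$. Conversely, if $\nu q=\nu$ for a nearest-neighbour $q$, then $m_E(x,y):=\nu(x)q(x,y)$ defines a profile in $K$ with $Tm=\nu$.
\end{proof}

\subsection{Analytic properties of the rate function}\label{sec:analytic}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
For $xy\in F$ we have $p_F(x,y)=1/c_F(x,\delta)$, where
\[
c_F(x,\delta):=d_F(x)+\frac{d(x)-d_F(x)}{\delta}.
\]
Hence, for $m\in K$,
\begin{equation}\label{eq:delta}
H_\delta(m)=\langle m,\log q^m\rangle+\sum_{F,x}m_F(x)\log c_F(x,\delta).
\end{equation}
As functions of $\delta$, the quantity $c_F(x,\delta)$ is non-increasing and $\delta c_F(x,\delta)$ is non-decreasing. The weights $m_F(x)$ sum to one, and $K$ does not depend on $\delta$. So Lemma \ref{lem:rate} gives
\begin{equation}\label{eq:mono}
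I_{\delta_2}\le I_{\delta_1}\le I_{\delta_2}+\log(\delta_2/\delta_1),\qquad 0<\delta_1\le\delta_2.
\end{equation}

\medskip\noindent\emph{Parts (a) and (c).}
We have $p_F(x,y)=1/d(x)$ if $F=E$ or if $\delta=1$. Therefore, for $m\in K$,
\[
H_\delta(m^*)=H_1(m^*)\le H_1(m),
\]
where the inequality is the log-sum inequality over $F$, for each fixed $(x,y)$. Thus $I_\delta\le I_1$ for every $\delta$, and (a) follows from \eqref{eq:mono}. By (a), it suffices to prove (c) for $1\le\delta_1\le\delta_2$. In that range it follows from \eqref{eq:mono} and $\log(\delta_2/\delta_1)\le\delta_2-\delta_1$.

\medskip\noindent\emph{Parts (b) and (d).}
Let $\delta\ge1$, and let $m\in K$ satisfy $Tm=\nu_0$. No $m_F$ carries mass out of a vertex other than $x_0$ and $x_1$. Being a circulation, it carries no mass into such a vertex either. So each $m_F$ lives on the two orientations of $x_0x_1$, and the first term of \eqref{eq:delta} vanishes.

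If $m_F\neq0$, then $x_0x_1\in F$, and so $c_F(x_i,\delta)\ge1+(d(x_i)-1)/\delta$ for $i=0,1$. Equality holds for $F=\{x_0x_1\}$, and all the mass may be given this label. Hence
\[
I_\delta(\nu_0)=\frac12\sum_{i=0,1}\log\Big(1+\frac{d(x_i)-1}{\delta}\Big),\qquad\delta\ge1.
\]
Since $G$ is connected and $|V|\ge3$, one of the two degrees exceeds $1$. This function of $\delta$ is therefore strictly decreasing, which together with \eqref{eq:mono} proves (b). Its right derivative at $1$ is $-\frac12\sum_i(1-1/d(x_i))<0$, while the left derivative is $0$ by (a). This proves (d).
\end{proof}

\section{An example}\label{sec:example}

Let $G$ be the path $v_0\sim v_1\sim v_2$, with $x_0=v_0$. The only complete exploration is $(\{v_0v_1\},E)$, and a circulation gives equal mass to the two orientations of each edge. Take $\nu=(a,\frac12,\frac12-a)$ with $\frac14<a<\frac12$. A profile $m\in K$ with $Tm=\nu$ is determined by $s:=m_{\{v_0v_1\}}(v_0,v_1)\in[0,a]$, and its cost is
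\[
g(s)=s\log\Big(1+\frac1\delta\Big)+(a-s)\log\frac{4(a-s)}{1-2s}+\Big(\frac12-a\Big)\log\frac{2-4a}{1-2s}.
\]
The derivative $g'(s)=\log(1+1/\delta)-\log\frac{4(a-s)}{1-2s}$ is increasing, so $s=0$ is optimal exactly when $1+1/\delta\ge4a$. As $g(0)$ does not depend on $\delta$,
\[
I_\delta(\nu)=I_1(\nu)\ \text{ for }\delta\le\frac1{4a-1},\qquad
I_\delta(\nu)<I_1(\nu)\ \text{ for }\delta>\frac1{4a-1}.
\]
This agrees with the explicit formula in \cite[Section 4.2]{HLX}. The threshold exceeds $1$, so $\delta\mapsto I_\delta(\nu)$ is not convex on $(1,\infty)$. The convexity in $\delta$ conjectured in \cite[Section 2.1]{HLX} therefore cannot hold for every $\nu$.

\section{Supplementary results}\label{sec:supp}

Proposition \ref{prop:profile} keeps track of the order in which edges are found, so it also gives the generalized Laplace principle of \cite[Section 2.3]{HLX}. Let $\mathscr S$ be the family of nonempty edge sets of connected subgraphs containing $x_0$. Let $\mathscr S_0\subseteq\mathscr S$ be closed under taking subsets within $\mathscr S$. Write $\mathcal L^n:=\sum_FM^n_F$ for the empirical measure of the directed steps.

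\begin{corollary}\label{cor:laplace}
For $x_1\sim x_0$ and every continuous $h:\mathscr P(\vec E)\to\mathbb R$,
\[
\lim_{n\to\infty}-\frac1n\log\E\Big[e^{-nh(\mathcal L^n)}\1_{\{F_n\in\mathscr S_0\}}\,\Big|\,X_1=x_1\Big]
=\inf_\sigma\ \min_{m\in K_\sigma}\Big\{H_\delta(m)+h\Big(\sum_Fm_F\Big)\Big\},
\]
where $\sigma=(E_1,\dots,E_\ell)$ ranges over the explorations with $E_1=\{x_0x_1\}$ and $E_\ell\in\mathscr S_0$.
\end{corollary}

\begin{proof}
The event $\{X_1=x_1,\ F_n\in\mathscr S_0\}$ is the disjoint union of the events $\{\sigma_n=\sigma\}$ over these $\sigma$, and $\P(X_1=x_1)=1/d(x_0)$. By Proposition \ref{prop:profile}, $\frac1n\log\P(\sigma_n=\sigma)\to-\min_{K_\sigma}H_\delta$. By the same proposition, conditionally on $\sigma_n=\sigma$, the sequence $M^n$ satisfies the LDP with rate function $H_\delta-\min_{K_\sigma}H_\delta$ on $K_\sigma$ and $\infty$ elsewhere.

Varadhan's lemma \cite[Theorem 4.3.1]{DZ} states that if $(\xi_n)$ satisfies the LDP with a good rate function $J$ and $\phi$ is bounded and continuous, then $-\frac1n\log\E\, e^{-n\phi(\xi_n)}\to\inf(J+\phi)$. Apply it for each $\sigma$ with $\phi(m)=h(\sum_Fm_F)$, and sum over $\sigma$.
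\end{proof}

In \cite{HLX}, the cost of a probability measure $\mu$ on $\vec F$ is written as the infimum of
\[
\sum_{w,x,y}\mu(w,x)\,\mathbf q\big((w,x),(x,y)\big)\log\frac{\mathbf q\big((w,x),(x,y)\big)}{p_F(x,y)}
\]
over the transition probabilities $\mathbf q$ on the line digraph that preserve $\mu$. Such a $\mathbf q$ exists only if $\mu$ is a circulation. In that case the log-sum inequality over $w$ shows that $\mathbf q((w,x),(x,y))=\mu(x,y)/\sum_z\mu(x,z)$ is optimal. The resulting value has the form \eqref{eq:cost}, so the limit in Corollary \ref{cor:laplace} is the one found in \cite{HLX}.

\begin{remark}
The proofs of Theorem \ref{thm:ldp} and Corollary \ref{cor:laplace} need nothing about $(p_F)$ beyond the positivity of each $p_F$ on $\vec E$. Both results therefore hold for any such family, for example when the initial and reinforced weights vary from edge to edge.
\end{remark}

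\end{document}
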